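\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sets avoiding distance $1$: a short proof]{A short proof that sets avoiding distance $1$ have exponentially small density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Bachoc, Passuello and Thiery that a measurable subset of $\R^n$ avoiding distance $1$ has density at most $1.268^{-n}$, up to a polynomial factor. The proof gives the explicit bound $32n\,2^{-n}$, so it also recovers the recent estimate $(2+o(1))^{-n}$ of Davies. It combines an observation of Davies with an exact identity, obtained by sliding an interval of length $1$ along the real line. It uses no Bessel functions, no intersection theorem and no asymptotic analysis.
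\end{abstract}

\maketitle

\section{Introduction}

A set $S\subset\R^n$ \emph{avoids $1$} if no two of its points are at Euclidean distance $1$. When $S$ is Lebesgue measurable, we measure its size by the \emph{density}
\begin{equation*}
\delta(S)=\limsup_{R\to\infty}\frac{\vol(S\cap[-R,R]^n)}{(2R)^n},
\end{equation*}
and $m_1(\R^n)$ denotes the supremum of $\delta(S)$ over all such sets. These sets are the possible color classes in a measurable coloring of the unit distance graph. Hence the \emph{measurable chromatic number} of $\R^n$ satisfies
\begin{equation}\label{chi}
\chi_m(\R^n)\geq 1/m_1(\R^n).
\end{equation}
The study of $m_1(\R^n)$ in high dimensions goes back to Larman and Rogers \cite{LR}.

The first exponential bounds came from finite configurations. The intersection theorem of Frankl and Wilson \cite{FW} gives $m_1(\R^n)\leq(1.207+o(1))^{-n}$, and Raigorodskii \cite{Rai} raised the base to $1.239$. Oliveira and Vallentin \cite{OV} then introduced a linear programming bound built on the Fourier transform $\Omega_n$ of the uniform probability measure on the unit sphere, which is a normalized Bessel function. By itself, it reaches a base of about $1.165$.

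\smallskip
\noindent{\bf Notation:} As in \cite{BPT}, for positive sequences we write $u_n\lessapprox v_n$ when $u_n/v_n$ is bounded by a polynomial in $n$.
\smallskip

Bachoc, Passuello and Thiery \cite[Theorem 1.1]{BPT} joined the two methods and proved
\begin{equation}\label{bpt}
m_1(\R^n)\lessapprox(1.268)^{-n}.
\end{equation}
Their proof needs Raigorodskii's graphs, the asymptotics of Bessel functions of large order, and a fixed point iteration to check an inequality on the whole half-line.

Two recent preprints give other routes to \eqref{bpt}, with better bases. Ibiapina, Gomes, Pio, Belo and Ferreira \cite{IGP} prove the double cap conjecture by a variational argument. Averaging over spheres of radius $1/\sqrt2$ then gives the base $\sqrt2$. Davies \cite[Theorem 1.4]{Dav1} proves
\begin{equation}\label{davies}
m_1(\R^n)\leq(2+o(1))^{-n}.
\end{equation}
His key observation is that the average overlap of a set avoiding $1$ with its translates vanishes at distance $1$ together with its derivatives. In \cite[Section 8]{Dav1} this becomes a density bound whose input is a linear combination of radial derivatives of $\Omega_n$. A suitable combination must then be constructed and estimated.\footnote{We have seen only parts of that section, and we have not seen the sequel announced in \cite{Dav2}. No result from either is assumed in our proof.}

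We start from the same observation, and replace the construction and its estimation by a one-dimensional identity whose proof takes a few lines. The result is the following.

\begin{theorem}\label{main}
For every $n\geq1$,
\begin{equation*}
m_1(\R^n)\leq 32\,n\,2^{-n}.
\end{equation*}
In particular, \eqref{bpt} and \eqref{davies} hold.
\end{theorem}

Beyond calculus and basic measure theory, the proof uses only Parseval's formula and two textbook formulas for Legendre polynomials. The passage to a periodic set and to the Fourier series of its autocorrelation is taken from \cite{OV} and \cite{BPT}. The idea of differentiating at distance $1$ and the base $2$ are due to Davies. Our contribution is the identity \eqref{slide} and the proof built on it, which also replaces the factor $e^{o(n)}$ in \eqref{davies} by a linear one.

Section \ref{section-bound} bounds $m_1(\R^n)$ in terms of two integrals of a polynomial in one variable. Section \ref{section-proof} deals with these integrals and proves Theorem \ref{main}. Section \ref{section-open} lists some questions.

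\section{A one-dimensional upper bound for $m_1(\R^n)$}\label{section-bound}

The bound compares the sizes of a polynomial on the two adjacent intervals
\begin{equation*}
I=[-1/2,\,1/2]\qquad\text{and}\qquad J=[1/2,\,3/2].
\end{equation*}
All polynomials have real coefficients.

\begin{theorem}\label{general}
Let $\ell\geq0$ and $n\geq2\ell+3$ be integers. Let $\psi$ be an even polynomial of degree at most $2\ell$ such that
\begin{equation}\label{hyp}
\int_J\psi(s)q(s)\,ds=0\quad\text{for every odd polynomial $q$ of degree less than $2\ell$.}
\end{equation}
Then
\begin{equation*}
m_1(\R^n)\Big(\int_I\psi(s)\,ds\Big)^2\leq\int_J\psi(s)^2\,ds.
\end{equation*}
\end{theorem}

The proof has three steps. The first two attach to a set avoiding $1$ a positive definite function $g$ of one variable, orthogonal on $[0,1]$ to the even polynomials of low degree. The third shows that the quadratic form with kernel $g(x-y)$ takes the same value on the restrictions of $\psi$ to $I$ and to $J$.

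\begin{proof}
Let $K\subset[-R,R]^n$ be a compact set of positive volume that avoids $1$. Put
\begin{equation*}
L=2R+2,\qquad A=K+L\Z^n,\qquad \delta=\vol(K)/L^n.
\end{equation*}

\noindent{\sl First step: the autocorrelation.} Define
\begin{equation*}
f(x)=\frac1{\vol(K)}\int_{\R^n/L\Z^n}\one_A(x+z)\one_A(z)\,dz.
\end{equation*}
The distances between points of $K$ form a compact set that does not contain $1$, and distinct translates of $K$ by $L\Z^n$ are at least $2$ apart. So there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{gap}
f(x)=0\qquad\text{whenever }1-\epsilon<\|x\|<1+\epsilon.
\end{equation}
For $\xi\in(2\pi/L)\Z^n$, let $a_\xi=L^{-n}\int_Ke^{-i\xi\cdot z}dz$ be the Fourier coefficients of $\one_A$, and let $c_\xi=|a_\xi|^2/\delta$. Parseval's formula gives, for every $x\in\R^n$,
\begin{equation}\label{fourier}
f(x)=\sum_\xi c_\xi\cos(\xi\cdot x),\qquad c_\xi\geq0,\qquad\sum_\xi c_\xi=f(0)=1,\qquad c_0=\delta.
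\end{equation}

\noindent{\sl Second step: reduction to one variable.} Fix a subspace $E\subset\R^n$ of dimension $2\ell+3$. Let $t_\xi$ be the length of the orthogonal projection of $\xi$ on $E$, and set
\begin{equation*}
g(y)=\sum_\xi c_\xi\cos(t_\xi y)\qquad(y\in\R).
\end{equation*}
The series converges uniformly, so $g$ is continuous. It is even, and $|g|\leq1$.

Take a uniform random point on the sphere of $E$ with center $0$ and radius $r$. Its coordinate along any unit vector of $E$ has a density on $[-r,r]$ proportional to $(r^2-y^2)^{(\dim E-3)/2}=(r^2-y^2)^\ell$. Averaging \eqref{fourier} term by term, we see that the mean of $f$ on this sphere is a positive multiple of $G_\ell(r)$, where
\begin{equation*}
G_j(r)=\int_0^r(r^2-y^2)^jg(y)\,dy.
\end{equation*}
By \eqref{gap}, $G_\ell$ vanishes on $(1-\epsilon,1+\epsilon)$. Since $G_j'(r)=2jr\,G_{j-1}(r)$ for $j\geq1$, the functions $G_{\ell-1},\dots,G_0$ vanish there too. Now take $r=1$. The polynomials $(1-y^2)^j$ with $0\leq j\leq\ell$ span the even polynomials of degree at most $2\ell$, so
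\begin{equation}\label{orth}
\int_0^1g(y)p(y)\,dy=0\quad\text{for every even polynomial $p$ of degree at most $2\ell$.}
\end{equation}

\noindent{\sl Third step: sliding the interval.} For $s\in\R$, let
\begin{equation*}
B(s)=\int_s^{s+1}\!\!\int_s^{s+1}g(x-y)\psi(x)\psi(y)\,dx\,dy,
\qquad
q(s)=\int_0^1g(y)\psi(y+s)\,dy.
\end{equation*}
Then $q$ is a polynomial of degree at most $2\ell$. Because $\psi(y+s)+\psi(y-s)$ is even in $y$, \eqref{orth} gives $q(s)+q(-s)=0$. Thus $q$ is odd, and its degree is less than $2\ell$.

The integrand of $B$ is continuous and symmetric in $x$ and $y$. Therefore
\begin{align*}
B'(s)&=2\psi(s+1)\int_0^1g(y)\psi(s+1-y)\,dy-2\psi(s)\int_0^1g(y)\psi(s+y)\,dy\\
&=-2\psi(s+1)q(s+1)-2\psi(s)q(s),
\end{align*}
since the first integral equals $q(-s-1)=-q(s+1)$. Integrating over $s\in I$ gives
\begin{equation*}
B(1/2)-B(-1/2)=-2\int_J\psi(s)q(s)\,ds-2\int_I\psi(s)q(s)\,ds.
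\end{equation*}
The integral over $J$ is zero by \eqref{hyp}, and the integral over $I$ is zero because $\psi q$ is odd. Hence
\begin{equation}\label{slide}
B(-1/2)=B(1/2).
\end{equation}

\noindent{\sl Conclusion.} Expanding $g$ and keeping only the term $\xi=0$, we get
\begin{equation*}
B(-1/2)=\sum_\xi c_\xi\Big|\int_I\psi(s)e^{it_\xi s}\,ds\Big|^2\geq\delta\Big(\int_I\psi(s)\,ds\Big)^2.
\end{equation*}
From $|g|\leq1$ and the Cauchy--Schwarz inequality, we get
\begin{equation*}
B(1/2)\leq\Big(\int_J|\psi(s)|\,ds\Big)^2\leq\int_J\psi(s)^2\,ds.
\end{equation*}
So \eqref{slide} yields
\begin{equation*}
\frac{\vol(K)}{(2R+2)^n}\Big(\int_I\psi(s)\,ds\Big)^2\leq\int_J\psi(s)^2\,ds.
\end{equation*}
Finally, let $S$ be any measurable set avoiding $1$. The volume of $S\cap[-R,R]^n$ is the supremum of the volumes of its compact subsets, so it may replace $\vol(K)$ in the last inequality. We take the upper limit as $R\to\infty$, and then the supremum over $S$.
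\end{proof}

\begin{remark}
The relation between $g$ and the spherical means of $f$ is classical: it is the turning bands operator of Matheron \cite{Mat}. To compare the third step with linear programming proofs, write \eqref{slide} as $\sum_\xi c_\xi H(t_\xi)=0$, where
\begin{equation*}
H(t)=\Big|\int_I\psi(s)e^{its}\,ds\Big|^2-\Big|\int_J\psi(s)e^{its}\,ds\Big|^2.
\end{equation*}
Such proofs need a lower bound for an oscillating auxiliary function at every $t\geq0$, as in \cite[Lemma 3.1]{BPT}. For $H$ this bound is immediate, because $H$ is a square minus a uniformly small term.
\end{remark}

\section{The proof of Theorem \ref{main}}\label{section-proof}

The substitution $x=5/4-s^2$ maps $J$ onto $[-1,1]$ and turns \eqref{hyp} into the condition that defines the Legendre polynomial $P_\ell$, up to a scalar. We use two standard formulas \cite[Chapter IV]{Sze}. The polynomial $P_k$ has degree $k$, and
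\begin{equation}\label{leg1}
\int_{-1}^1P_j(x)P_k(x)\,dx=
\begin{cases}
0&\text{if }j\neq k,\\
2/(2k+1)&\text{if }j=k.
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{leg2}
\sum_{k\geq0}P_k(x)u^k=\frac1{\sqrt{1-2xu+u^2}},
\end{equation}
uniformly for $x$ in a given bounded interval when $|u|$ is small enough.

\begin{lemma}\label{lemma}
The even polynomial $\psi(s)=P_\ell(5/4-s^2)$, of degree $2\ell$, satisfies \eqref{hyp}, and
\begin{equation*}
\int_J\psi(s)^2\,ds\leq\frac2{2\ell+1},\qquad
\int_I\psi(s)\,ds=\frac{2^{2\ell+1}-1}{2^\ell(2\ell+1)}.
\end{equation*}
\end{lemma}

\begin{proof}
An odd polynomial of degree less than $2\ell$ can be written $q(s)=2s\,Q(5/4-s^2)$ with $\deg Q<\ell$. So, by \eqref{leg1},
\begin{equation*}
\int_J\psi(s)q(s)\,ds=\int_{-1}^1P_\ell(x)Q(x)\,dx=0.
\end{equation*}
Since $2s\geq1$ on $J$, the same substitution gives
\begin{equation*}
\int_J\psi(s)^2\,ds\leq\int_J\psi(s)^2\,2s\,ds=\int_{-1}^1P_\ell(x)^2\,dx=\frac2{2\ell+1}.
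\end{equation*}

For the last formula, take $u=2v^2$ in \eqref{leg2}, with $v>0$ small, and put $a=1-5v^2+4v^4$. Note that $a+v^2=(1-2v^2)^2$. Integrating over $I$, we obtain
\begin{align*}
\sum_{k\geq0}2^kv^{2k}\int_IP_k(5/4-s^2)\,ds
&=\int_I\frac{ds}{\sqrt{a+4v^2s^2}}\\
&=\frac1{2v}\Big[\ln\big(2vs+\sqrt{a+4v^2s^2}\big)\Big]_{s=-1/2}^{s=1/2}\\
&=\frac1{2v}\ln\frac{(1+2v)(1-v)}{(1-2v)(1+v)}
=\sum_{k\geq0}\frac{2^{2k+1}-1}{2k+1}\,v^{2k}.
\end{align*}
It remains to compare the coefficients of $v^{2\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\leq2$ the stated bound exceeds $1$. For $n\geq3$, let $\ell=\lfloor(n-3)/2\rfloor$ and $N=2\ell+1$, so that $N\geq1$ and $n-3\leq N\leq n-2$. Theorem \ref{general} and Lemma \ref{lemma} give
\begin{equation*}
m_1(\R^n)\leq\frac2N\cdot\frac{4^\ell N^2}{(2^N-1)^2}=\frac{N\,2^N}{(2^N-1)^2}\leq4N\,2^{-N}\leq32\,n\,2^{-n}.\qedhere
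\end{equation*}
\end{proof}

By \eqref{chi}, it follows that $\chi_m(\R^n)\geq2^n/(32n)$.

\begin{remark}
Condition \eqref{hyp} determines $\psi$ up to a scalar, so there is no polynomial to optimize. The base $2$ appears because $5/4=(2+2^{-1})/2$, which makes $P_\ell(5/4)$ grow like $2^\ell$ up to a polynomial factor. The function $\psi$ itself is classical. It is the case $r_1=1/2$, $r_2=1$ of $P_\ell\big((r_1^2+r_2^2-s^2)/(2r_1r_2)\big)$, the Riemann function of the radial wave equation (see \cite{Cop}), which is how we were led to it.
\end{remark}

\section{Open problems}\label{section-open}

The argument leaves the following questions unanswered.

\begin{enumerate}
\item We have not tried to optimize the factor $32n$. Can it be removed altogether, so that $m_1(\R^n)\leq2^{-n}$ in every dimension? This holds in the plane \cite{ACM}.

\item The lower bound $m_1(\R^n)\geq\frac14(3\sqrt3/2)^{-n}$ is proved in \cite{Dav2}, where the base is credited to I.~Hoffman. Does $m_1(\R^n)^{-1/n}$ converge, and if so, to which point of $[2,\,3\sqrt3/2]$?

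\item Is there an identity like \eqref{slide} for subsets of a sphere that avoid a given angle? For the right angle, it might give a short proof of the double cap bound of \cite{IGP} up to a polynomial factor.
\end{enumerate}

\end{document}
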